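\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Degenerate Simple Locally Finite Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simple locally finite dimensional Lie algebra over an
algebraically closed field of characteristic $p>7$ contains a non-zero
sandwich element if and only if it is of Cartan type: Witt, special,
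Hamiltonian or contact, in finitely or infinitely many variables. This
extends the Cartan type half of the classification of finite
dimensional simple modular Lie algebras to all locally finite algebras.
\end{abstract}
\maketitle

\section{Introduction}

An element $c$ of a Lie algebra $L$ is called a \emph{sandwich} if
$[c,[c,L]]=0$, and $L$ is called \emph{degenerate} if it has a non-zero
sandwich. Equivalently, $L$ has a non-zero inner ideal $I$ with
$[I,[I,L]]=0$. Sandwiches go back to Kostrikin's work on the restricted
Burnside problem \cite{K90}. Their absence is the standing hypothesis
of the structure theory based on inner ideals \cite{Be,FGG}.

Everywhere below $F$ is an algebraically closed field of characteristic
$p>7$. For finite dimensional simple Lie algebras over $F$ both
alternatives are understood: the non-degenerate algebras are classical
\cite{Pr}, and the degenerate ones are of Cartan type \cite{SW}. We
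extend the second statement to \emph{locally finite} algebras, that is,
to algebras in which every finite subset lies in a finite dimensional
subalgebra.

Let $R$ be a commutative associative algebra with identity. A
\emph{divergence} on a Lie subalgebra and $R$-submodule of $\Der R$ is
a linear map $\dv$ from it to $R$ with
\[
\dv(rY)=r\dv Y+Y(r),\qquad \dv[Y,Z]=Y(\dv Z)-Z(\dv Y).
\]
A \emph{Jacobi bracket} on $R$ (see \cite{Ki}) is a Lie bracket of the
form
\[
\{f,g\}=\Lambda(f,g)+fE(g)-gE(f),
\]
where $E$ is a derivation and $\Lambda$ is a skew-symmetric
biderivation. The map $h\mapsto X_h=hE+\Lambda(h,\cdot)$ is then a Lie
homomorphism $R\to\Der R$. Poisson brackets and contact brackets are
the main examples.

\begin{defn}\label{cartan}
A simple locally finite Lie algebra $L$ is of \emph{Cartan type} in the
following two cases.

(1) $L$ is a directed union of finite dimensional simple Lie algebras
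of Cartan type, all in the same number of variables.

(2) $L$ is a subalgebra of $\Der R$, where $R\ne F$ is a locally finite
commutative algebra whose only $L$-invariant ideals are $0$ and $R$,
and one of the following holds.
\begin{itemize}
\item[(W)] $L=RL$.
\item[(S)] $RL$ has a divergence, and $L$ is spanned by the elements
$[Y,Z]+\dv(Y)Z-\dv(Z)Y$ with $Y,Z\in RL$.
\item[(J)] $R$ has a Jacobi bracket, and $L=\{X_h\mid h\in\{R,R\}\}$.
\end{itemize}
\end{defn}

Conditions (W) and (S) describe the Witt and special algebras, and (J)
covers both the Hamiltonian and the contact algebras. The simplest
examples in infinitely many variables are the unions of the four
restricted series, with $R=F[x_1,x_2,\dots]/(x_1^p,x_2^p,\dots)$. Our
main result is the following.

\begin{thm}\label{main}
Let $F$ be an algebraically closed field of characteristic $p>7$. A
simple locally finite Lie algebra over $F$ is degenerate if and only if
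it is of Cartan type.
\end{thm}

There is no restriction on the dimension of the algebra, and it is not
assumed to be restricted, graded or a union of simple subalgebras. We
do not consider the isomorphism problem for the data in Definition
\ref{cartan}.

In characteristic zero there are no degenerate simple locally finite
Lie algebras. There Baranov and Rowley \cite{BR} showed that proper
non-zero inner ideals occur exactly in the diagonal algebras, which
come from associative algebras by \cite{BBZ}. In characteristic $p>7$,
Bahturin and Strade \cite{BS} determined the simple locally finite Lie
algebras whose classical simple sections have bounded dimension. Case
(1) of Definition \ref{cartan} belongs to their setting, and the new
part of Theorem \ref{main} is the one where no such bound exists.
Hennig \cite{He} gave sufficient conditions, one of them involving
local non-degeneracy, for a simple locally finite Lie algebra to come
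from an associative algebra. Theorem \ref{main} identifies the algebras
which are excluded when non-degeneracy is assumed.

The theorem is not a formal consequence of the finite dimensional
classification. Every finite dimensional simple Lie algebra embeds in
some $\mathfrak{sl}(N)$ with $p\nmid N$, which embeds in
$W(N;\underline1)$. Repeating these two steps gives a union of Witt
algebras which has no sandwiches and is not of Cartan type. Thus one
has to show that a single sandwich controls the embeddings in a local
system, although its members may have large radicals.

The proof uses the fact that, for a sufficiently thick sandwich $c$ in
a Lie algebra of vector fields, the tensor $c\ot c$ vanishes to high
order on the diagonal. Such tensors are studied in Section
\ref{sec:tensors}. In Section \ref{sec:kegel} they are used to compare
different simple sections of $L$. In Section \ref{sec:functions} we
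construct the algebra $R$ and a differential operator of order at most
two from $R$ to $L$. In Section \ref{sec:cartan} we show that such an
operator forces $L$ to satisfy (W), (S) or (J).

Ultraproducts of simple sections are a standard tool for locally finite
groups, see \cite{Ha}. The idea of recovering functions from Lie
polynomials in vector fields is due to Razmyslov \cite{Ra}. The symbol
calculations of Section \ref{sec:cartan} are related to those for Lie
pseudoalgebras \cite{BDK}.

\section{Preliminaries}

Unadorned tensor products are over $F$. We write $U(L)$ for the
enveloping algebra of $L$ and $U_k(L)$ for the span of products of at
most $k$ elements of $L$. They act on $L$ by the adjoint action and on
$L\ot L$ diagonally, whereas $u\ot1$ acts on the first factor only. If
$A$ is a submodule of $L\ot L$, then so is $(U_k(L)\ot1)A$. We identify
$\Sym^2L$ with the space of symmetric tensors.

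\begin{thm}[Kostrikin \cite{K79,K90}]\label{thick}
Let $L$ be a degenerate Lie algebra of characteristic $p>5$ without
non-zero abelian ideals. Then there is $c\ne0$ in $L$ such that
$(\ad c)(\ad y_1)\cdots(\ad y_k)(\ad c)=0$ for all $y_i\in L$ and
$0\le k\le p-4$.
\end{thm}

As $p\ge11$, such an element satisfies $[U_8(L)c,c]=0$.

By \cite{SW}, a degenerate finite dimensional simple Lie algebra $S$
over $F$ is of Cartan type $W$, $S$, $H$ or $K$, possibly non-graded.
We recall what is needed about these algebras from \cite{St} and
\cite[Section 3]{PS}. If $S$ has $m$ variables, then it is a subalgebra
of $W=W(m;\underline n)=\bigoplus_iO\partial_i$, where
$O=O(m;\underline n)$ is the divided power algebra. The latter is a
graded local algebra with maximal ideal $\mathfrak m$. The
\emph{valuation} of an element of $O$, $W$, $O\ot O$ or $W\ot W$ is the
least total degree occurring in its coefficients. The part of that
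degree is the \emph{leading term}. Reduction modulo $\mathfrak m$ is
called the value at the origin and is written $y\mapsto y(0)$. Put
$V=W/\mathfrak mW$ and identify $V^*$ with the linear forms in $O$.

(C1) $S$ maps onto $V$. The kernel $S^0$ is the only proper subalgebra
of $S$ of codimension at most $m$. If $d$ is the top degree of $O$,
then $S$ has a non-zero element of valuation at least $d-2$.

(C2) In type $H$ there are a non-degenerate $2$-form $\omega$ and a
closed $1$-form $\theta$ over $O$ such that
$d\omega+\theta\wedge\omega=0$ and $y\omega+\theta(y)\omega=0$ for all
$y\in S$. They define a Jacobi bracket on $O$ with
$\omega(X_h,\cdot)=-dh-h\theta$.

(C3) In type $K$ we may take $S=K(m;\underline n)^{(1)}$, with
variables $x_1,\dots,x_{m-1},z$ and the standard contact form $\omega$.
Let $\nabla_1,\dots,\nabla_{m-1},E$ be the basis of $W$ dual to
$dx_1,\dots,dx_{m-1},\omega$. Then $E=\partial_z$ commutes with all
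$\nabla_i$, and
\[
[\nabla_i,\nabla_j]=\Omega_{ij}E,\qquad
X_h=hE+\sum_{i,j}\Lambda^{ij}\nabla_i(h)\nabla_j,
\]
where $\Omega$ and $\Lambda$ are constant invertible skew-symmetric
matrices. We identify $X_h$ with its \emph{Hamiltonian} $h\in O$. The
field $X_{x_i}$ acts on Hamiltonians as a derivation and commutes with
$E$ and all $\nabla_j$. The \emph{weighted valuation} is defined by
giving the $x_i$ weight $1$ and $z$ weight $2$.

(C4) In types $H$ and $K$ one has $[y,y']=X_{\eta(y,y')}$ for
$y,y'\in S$, where $\eta(y,y')$ is $\omega(y,y')$ or $\omega([y,y'])$,
respectively.

(C5) Let $m\ge3$. Call $(\xi,v)\in V^*\times V$ \emph{admissible} if
$\xi(v)=0$ (types $W$, $S$) or $v=\Lambda(\xi,\cdot)(0)$ (types $H$,
$K$). If $\xi$ and $v$ are non-zero, then $S$ contains elements with
leading terms $\xi v$ and $\xi^2v$. Let $C$ be the span of all such
$v$. Then $C=V$, except in type $K$, where $C=\ker\omega(0)$. The
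algebra $S^0$ preserves $C$ and induces on it at least
$\mathfrak{sl}(C)$ (types $W$, $S$) or $\mathfrak{sp}(C)$ (types $H$,
$K$). Hence $\Sym^jC$ and $\Sym^jC^*$ are irreducible for $j<p$. In
type $K$, the image of $S^0$ in $\End V$ contains $\Hom(V/C,C)$.

A subalgebra of $W$ is \emph{transitive} if it maps onto $V$. It can
then lower any positive valuation. So a subspace of $O$, $W$ or
$W\ot_OW$ which is invariant under a transitive subalgebra and vanishes
at the origin is zero.

\begin{lem}\label{GL}
Let $V'$ be a proper subspace of $V$, let $j\le3$, and let $\tau$ be a
non-zero element of $\Sym^jV^*\ot\Sym^2V'$ (resp.\
$\Sym^jV^*\ot\bigwedge^2V'$). Then the $\mathfrak{sl}(V)$-module
generated by $\tau$ contains $\xi^j\ot v^2$ (resp.\
$\xi^j\ot v\wedge w$) whenever $\xi(v)=\xi(w)=0$.
\end{lem}

\begin{proof}
Since $j+2<p$, root subgroups act by truncated exponentials, so the
module is $GL(V)$-invariant. Choose a basis $e_1,\dots,e_m$ such that
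$V'\subseteq\langle e_2,\dots,e_m\rangle$ and $e_2^2$ (resp.\
$e_2\wedge e_3$) occurs in $\tau(e_1,\dots,e_1)$. The weight of
$(e_1^*)^j\ot e_2^2$ (resp.\ $(e_1^*)^j\ot e_2\wedge e_3$) has
multiplicity one. So the module contains this tensor and all its
conjugates.
\end{proof}

The next lemma is the Lie analogue of the existence of Kegel covers of
groups; compare \cite{BS}.

\begin{lem}\label{cover}
Let $G$ be a finite dimensional subspace of a simple locally finite Lie
algebra $L$. There are a finite dimensional subalgebra $N\supseteq G$
and an ideal $M$ of $N$ such that $N/M$ is simple and $G\cap M=0$.
\end{lem}

\begin{proof}
Let $\gamma\in\End_LL$ and $0\ne x\in L$. Then $\gamma x=ux$ for some
$u\in U(L)$, and the elements $\gamma^nx=u^nx$ span a finite
dimensional space. So $\gamma$ has an eigenvector and is scalar. By the
density theorem, $G$ lies in a finite dimensional subalgebra $G^+$ such
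that every $G^+$-submodule of $L$ meeting $G$ non-trivially contains
$G$.

We may assume that $[G,G]\cap G\ne0$. The algebra $(G^+)^+$ has a chief
factor $N/N'$ with $G^+\subseteq N$ and $G^+\cap N'=0$. This factor is
not abelian, so by Block's theorem \cite{Bl} it is the tensor product
of a simple Lie algebra and a truncated polynomial algebra. Hence $N$
has an ideal $M\supseteq N'$ with $N/M$ simple and $M/N'$ nilpotent. If
the nilpotent ideal $G^+\cap M$ of $G^+$ met $G$ non-trivially, every
term of its derived series would contain $G$, which is impossible.
\end{proof}

Let $T$ be an $F$-linear map between modules over a commutative algebra
$R$. For $f\in R$ put $[T,f]=T\circ f-f\circ T$, and let $T_f^{(j)}$ be
the $j$-fold commutator with $f$. The map $T$ is a \emph{differential
operator of order at most $n$} if all its $(n+1)$-fold commutators with
elements of $R$ vanish. If the domain is $R$ and $n<p$, the
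\emph{symbol} of $T$ is $\sigma_T(f)=T_f^{(n)}(1)/n!$. Its polarization
is a derivation in each argument, and it is zero only if $T$ has order
less than $n$.

\begin{lem}\label{cancel}
Let $\Phi\Psi=0$, where $\Phi$ and $\Psi$ are differential operators
whose orders have sum less than $p$. Suppose that one of them has order
$n$ and that its $n$-fold commutator with some $f\in R$ is bijective.
Then the other one is zero.
\end{lem}

\begin{proof}
Otherwise let $k\ge0$ be maximal such that the $k$-fold commutator of
the other operator with $f$ is non-zero. Then $(\Phi\Psi)_f^{(n+k)}$ is
$\binom{n+k}{n}$ times the product of the two commutators, and this is
non-zero.
\end{proof}

\section{Tensors vanishing on the diagonal}\label{sec:tensors}

In this section $S\subseteq W$ is a finite dimensional simple Lie
algebra of Cartan type. Let $t=\sum_iA_i\ot B_i\in W\ot W$, where
$A_i=\sum_\mu A_i^\mu\partial_\mu$ and similarly for $B_i$. Let
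$\pi(t)$ be the image of $t$ in $W\ot_OW$, and put
$\br(t)=\sum_i[A_i,B_i]$. For multi-indices $a,b$ put
\[
t_{ab}^{\mu\nu}=\sum_i\partial^a(A_i^\mu)\,\partial^b(B_i^\nu)\in O .
\]
Denote by $D_k$ the space of all $t$ with $t_{ab}^{\mu\nu}=0$ whenever
$|a|+|b|<k$.

If $t\in D_k$ and $|a|+|b|=k$, the Leibniz rule gives
$t_{ab}^{\mu\nu}=(-1)^{|b|}t_{a+b,0}^{\mu\nu}$. The functions
$t_{a,0}^{\mu\nu}$ with $|a|=k$ are the components of a symmetric
$O$-multilinear map $\tau_t\colon W^k\to W\ot_OW$, the \emph{symbol} of
$t$. It vanishes if and only if $t\in D_{k+1}$. Write $x$ and $x'$ for
the variables of the two factors. Then $t$ has valuation at least $k$,
and its part of degree $k$ is the divided power polynomial in $x-x'$
corresponding to $\tau_t(0)$.

We will often use the following immediate consequence of the
definition, the \emph{counting rule}. Let $\Theta(A,B,\dots)$ be a
multilinear differential operator of total order at most $n$, and let
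$t\in D_k$. Then $\sum_i\Theta(A_i,B_i,\dots)$ has total order at most
$n-k$ in the remaining arguments, and its terms of order $n-k$ depend
$O$-linearly on $\tau_t$. Operators of negative order are zero.

Define a commutative product on $W\ot W$, and likewise on $L\ot L$ for
any Lie algebra $L$, by
\[
(A\ot B)(A'\ot B')=[A,A']\ot[B,B'].
\]

\begin{lem}\label{basic}
Let $t=\sum_iA_i\ot B_i\in D_k$.

(1) For $y\in W$, the tensors $(y\ot1)t$ and $-(1\ot y)t$ lie in
$D_{k-1}$ and have symbol $\tau_t(y,\dots)$. The space $D_k$ is a
$W$-submodule, and $t\mapsto\tau_t$ is equivariant.

(2) Let $S'$ be a transitive subalgebra of $W$. A tensor $s$ lies in
$D_k$ if and only if $(U_{k-1}(S')\ot1)U(S')s$ vanishes at the origin.

(3) $\br(D_2)=0$ and $D_kD_l\subseteq D_{k+l-2}$. If $k\ge2$ and
$b\in W\ot W$, then $bt\in D_{k-2}$ has symbol $-\tau_t(\pi(b),\dots)$.

(4) If $t$ is symmetric, then the values of $\tau_t$ are symmetric for
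even $k$ and skew-symmetric for odd $k$.

(5) The values of $\tau_t(0)$ lie in $V'\ot V'$, where $V'$ is spanned
by all $A_i(0)$ and $B_i(0)$.
\end{lem}

\begin{proof}
The first assertion of (1) is a case of the counting rule. It shows
that $D_k$ is a submodule and that
\[
\tau_t(y_1,\dots,y_k)=\pi((y_1\cdots y_k\ot1)t)
=(-1)^k\pi((1\ot y_1\cdots y_k)t).
\]
This gives the rest of (1), as well as (4) and (5). Since $OS'=W$,
induction on $k$ shows that $s\in D_k$ if and only if
$\pi((U_{k-1}(S')\ot1)s)=0$. Now (2) follows by transitivity. Part (3)
follows from the counting rule and (1).
\end{proof}

For the rest of the section $m\ge3$.

\begin{lem}\label{detect}
Let $t\in S\ot S$.

(1) If $t(0)\ne0$, then $\br((u\ot1)t)\notin S^0$ for some
$u\in U_2(S)$. If $t(0)$ is not skew-symmetric, one can take $u\in S$.

(2) If $\br((U_{k+1}(S)\ot1)t)=0$, then $t\in D_k$.
\end{lem}

\begin{proof}
(1) Let $(\xi,v)$ be a generic admissible pair. If $y$ has leading term
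$\xi^2v$, then $\br((y\ot1)t)(0)=2\,t(0)(\xi,\xi)\,v$. This proves the
second assertion. If $y$ has leading term $\xi v$, then the value of
$(y\ot1)t$ at the origin is $-v\ot(\xi\ot1)t(0)$. This is non-zero and
not skew-symmetric, so the first assertion follows from the second.

(2) The tensors satisfying the hypothesis form a submodule. Apply (1)
and Lemma \ref{basic}(2).
\end{proof}

In type $K$ we also regard $S\ot S$ as a subspace of $O\ot O$, by
passing to Hamiltonians. Define $\widehat D_k\subseteq O\ot O$ and its
$O$-valued symbols as above, omitting the indices $\mu,\nu$.

\begin{lem}\label{HK}
Let $t\in D_k\cap(S\ot S)$, where $k\ge2$.

(1) In type $K$, one has $t\in\widehat D_{k+1}$ and
$(\nabla_i\ot\nabla_j)t\in\widehat D_k$.

(2) Suppose that $S$ is of type $H$, or that $S$ is of type $K$, $t$ is
symmetric and $k$ is even. Then $\tau_t$ is obtained from a symmetric
$(k+2)$-linear form on $W$ by raising two indices with $\Lambda$. In
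particular, the values of $\tau_t(0)$ lie in $\Sym^2C$.
\end{lem}

\begin{proof}
(1) By the formula for $X_h$ in (C3), the condition $t\in D_k$ says
that $t$, $(\nabla_i\ot1)t$, $(1\ot\nabla_j)t$ and
$(\nabla_i\ot\nabla_j)t$ lie in $\widehat D_k$. Then so does
\[
(\nabla_i\nabla_j\ot1)t
=(\nabla_i\ot1+1\ot\nabla_i)(\nabla_j\ot1)t-(\nabla_j\ot\nabla_i)t,
\]
and hence so does $(E\ot1)t$. Therefore $t\in\widehat D_{k+1}$.

(2) In type $K$, a symmetric tensor has zero symbol in odd degree. So
$t\in\widehat D_{k+2}$, and up to sign its symbol there is the required
form. In type $H$, differentiate the equation
$A_i\omega+\theta(A_i)\omega=0$ a further $k-1$ times, multiply by
$B_i^\nu$ and sum over $i$. By the counting rule, after the two upper
indices of $\tau_t$ are lowered with $\omega$, the first of them can be
interchanged with a lower index. The same holds for the second one.
\end{proof}

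\begin{lem}\label{horizontal}
Let $S$ be of type $K$. Let $t\in S\ot S$ be a sum of $N$ decomposable
tensors, of valuation $l$ in $O\ot O$. If $m>2^lN+1$, then $U(S)t$
contains an element of weighted valuation at most $l$.
\end{lem}

\begin{proof}
There are words $P,Q$ in $E$ and the $\nabla_i$, of total length $l$,
such that $(P\ot Q)t$ is non-zero at the origin. Suppose that $E$
occurs, say $P=EP_1$, and write $(P_1\ot Q)t=\sum_{n=1}^Na_n\ot b_n$.
The skew-symmetric part of the matrix with entries
$\sum_n(\nabla_i\nabla_ja_n)(0)\,b_n(0)$ is a non-zero multiple of
$\Omega$. So this matrix has rank at least $(m-1)/2$. The matrix with
entries $\sum_n(\nabla_ja_n)(0)\,(\nabla_ib_n)(0)$ has rank at most
$N$. As $m-1>2N$, the sum of the two matrices has a non-zero entry, say
in position $(i,j)$.

Let $y$ be the linear combination of $X_{x_1},\dots,X_{x_{m-1}}$ with
$y(0)=\nabla_i(0)$. By (C3), that entry is the value of
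$(\nabla_jP_1\ot Q)(yt)$ at the origin. We have replaced one letter $E$
by $\nabla_j$ at the cost of doubling $N$. After at most $l$ such steps
the words involve only the $\nabla_i$, and each of these has weight
$-1$.
\end{proof}

\section{Kegel covers of degenerate Lie algebras}\label{sec:kegel}

Let $L$ be an infinite dimensional simple locally finite Lie algebra.
Consider all pairs $(L_\alpha,M_\alpha)$, $\alpha\in\Gamma$, where
$L_\alpha$ is a finite dimensional subalgebra and $M_\alpha$ is an
ideal of $L_\alpha$ with $S_\alpha=L_\alpha/M_\alpha$ simple. Put
$\alpha<\beta$ if $L_\alpha\subsetneq L_\beta$ and
$L_\alpha\cap M_\beta=0$. By Lemma \ref{cover}, $\Gamma$ is directed
and $L=\bigcup L_\alpha$.

Fix an ultrafilter on $\Gamma$ containing all the sets
$\{\beta\mid\beta>\alpha\}$. The words \emph{almost all} refer to this
ultrafilter. We may \emph{shrink} $\Gamma$, that is, replace it by a
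member of the ultrafilter. If $L$ is degenerate, then almost all
$S_\alpha$ are degenerate, and so of Cartan type. The objects attached
to $S_\alpha$ get the subscript $\alpha$, and $L_\alpha^0$ denotes the
preimage of $S_\alpha^0$ in $L_\alpha$.

We first deal with a bounded number of variables (compare \cite{BS}).

\begin{prop}\label{bounded}
(1) If almost all $S_\alpha$ are of Cartan type in the same number $m$
of variables, then $L$ is as in Definition \ref{cartan}(1).

(2) Every Lie algebra as in Definition \ref{cartan}(1) is degenerate.
\end{prop}

\begin{proof}
(1) Take two such indices $\alpha<\beta$ with $\dim S_\alpha>m^2$. The
algebra $L_\alpha\cap L_\beta^0$ has a nilpotent ideal of codimension
at most $m^2$, so its image in $S_\alpha$ is proper. Its codimension in
$L_\alpha$ is at most $m$. By (C1),
$L_\alpha\cap L_\beta^0=L_\alpha^0$. Thus $L_\alpha$ is transitive in
$W_\beta$ and its ideal $M_\alpha$ vanishes at the origin. Hence
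$M_\alpha=0$.

(2) Fix a member $S$ of the union, and let $0\ne c\in S$ have valuation
at least $d-2$, as in (C1). Since $2(d-2)-2>d$, we have
$c\ot c\in D_3$. Let $S'$ be a larger member. As $\dim S>m^2$, the
argument in (1) shows that $S$ is transitive in $S'$ and
$S\cap S'^0=S^0$. By Lemma \ref{basic}(2), $c\ot c\in D_3$ in $S'$ as
well. So $[[y,c],c]\in\br(D_2)=0$ for all $y\in S'$.
\end{proof}

\emph{From here to the end of the proof of Proposition \ref{WS} we
assume that $L$ is degenerate and that $m_\alpha$ tends to infinity
along the ultrafilter.} Choose $c$ as in Theorem \ref{thick}. After
shrinking $\Gamma$, we have $c\in L_\alpha\setminus M_\alpha$ and
$m_\alpha\ge4$ for all $\alpha$, and all $S_\alpha$ are of the same
type $W$, $S$, $H$ or $K$.

The elements of $L$ whose valuation in $S_\alpha$ tends to infinity
form an ideal. This ideal is proper, because vector fields of valuation
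at least $2$ form a nilpotent algebra. So it is zero, and the valuation
of $c$ is bounded for almost all $\alpha$. Put $t_0=c\ot c$. By Lemma
\ref{detect}(2), $t_0\in D_7$ in every $S_\alpha$. Hence we may assume
that, for some $k\ge7$,
\begin{equation}\label{k}
t_0\in D_k\setminus D_{k+1}\quad\text{in every }S_\alpha .
\end{equation}

In type $K$, let $l$ be the largest integer such that each element of
$U(L)t_0$ has valuation at least $l$ in $O_\alpha\ot O_\alpha$ for
almost all $\alpha$. By Lemma \ref{HK}(1), $l\ge8$. Some fixed element
of $U(L)t_0$ has valuation exactly $l$ for almost all $\alpha$. So by
Lemma \ref{horizontal} we may assume that, for every $\alpha$,
\begin{equation}\label{l}
U(S_\alpha)t_0\text{ has an element of weighted valuation at most }l.
\end{equation}

\begin{prop}\label{transfer}
For every $\alpha$ one has $L_\alpha\cap L_\beta^0\subseteq L_\alpha^0$
for almost all $\beta$.
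\end{prop}

\begin{proof}
Let $J$ be the space of those tensors in $L_\alpha\ot L_\alpha$ which
have valuation at least $6$ in $W_\beta\ot W_\beta$ for almost all
$\beta$. We claim that for each $y\in L_\alpha\setminus L_\alpha^0$
there are $s\in J$ and $i\ge0$ such that $(y^i\ot1)s$ is non-zero at
the origin in $S_\alpha$. To prove this we work in $S=S_\alpha$ and put
$A=U(S)t_0$.

Suppose first that $S$ is not of type $K$, or that $y(0)\notin C$. By
\eqref{k}, the submodule $(U_{k-6}(S)\ot1)A$ lifts to $J$ and is
contained in $D_6$ but not in $D_7$. The components of its symbols at
the origin span a non-zero $S^0$-submodule of $\Sym^6V^*$. By (C5),
this is all of $\Sym^6V^*$ in types $W$, $S$, $H$, and it contains
$\omega(0)^6$ in type $K$. So one of these components is non-zero on
$y(0)$, and we can take $i=6$.

Now let $S$ be of type $K$ and $y(0)\in C$. Choose
$h\in A\subseteq O\ot O$ of least weighted valuation $w$. By \eqref{l},
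$w\le l$. The component of $h$ of weight $w$ is annihilated by the
transitive algebra generated by the $X_{x_i}$. So it stays non-zero
when the variables of the second factor are put equal to zero. Let
$z^{(j)}q$, with $q$ independent of $z$, be the part of the result with
the highest power of $z$. Then $\deg q=w-2j$, and $w-j\ge8$ because
$A\subseteq\widehat D_8$. Apply $E^j\ot1$ and then, if $\deg q>8$,
apply $\deg q-8$ suitable operators $X_{x_i}\ot1$. At most $l-8$
operators are used.

We obtain an element of $A'=(U_{l-8}(S)\ot1)A$ such that, on putting
the second variables equal to zero, the component of lowest weight is a
non-zero form in $x_1,\dots,x_{m-1}$ of some degree $i\le8$. The module
$A'$ is invariant under the quadratic Hamiltonians in these variables,
which act irreducibly on forms of degree $i$. So we may assume that the
form is non-zero on $y(0)$. Then $y^i\ot1$ maps our element to a tensor
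which is non-zero at the origin. Finally, $A'$ lifts to
$(U_{l-8}(L_\alpha)\ot1)U(L_\alpha)t_0$. For almost all $\beta$ these
tensors have valuation at least $8$ in $O_\beta\ot O_\beta$, so they
lie in $J$. The claim is proved.

Since $J$ is finite dimensional, for almost all $\beta>\alpha$ all its
elements have valuation at least $6$ in $S_\beta$. Fix such a $\beta$
and suppose that $y\in L_\alpha\cap L_\beta^0$ and
$y\notin L_\alpha^0$. By the claim and Lemma \ref{detect}(1), some
element
\[
a=\br((uy^i\ot1)s),\qquad u\in U_2(L_\alpha),\ s\in J,
\]
lies outside $L_\alpha^0$. In $S_\beta$ the operator $y$ does not lower
valuations, so there $a$ has valuation at least $3$. Hence all elements
of $[a,L_\alpha]$ are ad-nilpotent on $S_\beta$, and therefore on
$L_\alpha$ and $S_\alpha$.

On the other hand, take generic admissible pairs $(\xi,v)$ and
$(\xi',v')$ for $S_\alpha$, and $y'\in S_\alpha$ with leading term
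$\xi^2v+\xi'^2v'$. Then $[a,y']\in S_\alpha^0$ has linear part
$2\xi(a(0))\,\xi v+2\xi'(a(0))\,\xi'v'$. This is not nilpotent, because
$\xi(v')\xi'(v)\ne0$. We have reached a contradiction.
\end{proof}

Let $D_j(L)$ be the space of tensors in $L\ot L$ which lie in $D_j$ in
almost all $S_\beta$. Proposition \ref{transfer} and Lemma
\ref{basic}(2) give the following.

\begin{cor}\label{all}
Let $t\in L_\alpha\ot L_\alpha$.

(1) If $t(0)\ne0$ in $S_\alpha$, then $t(0)\ne0$ in almost all
$S_\beta$.

(2) If each element of $U(L_\alpha)t$ has valuation at least $j$ in
almost all $W_\beta\ot W_\beta$, then $t\in D_j$ in $S_\alpha$. In
particular, this holds if $t\in D_j(L)$.
\end{cor}

\begin{prop}\label{seed}
For almost all $\alpha$ there is $t\in D_4(L)\cap\Sym^2L_\alpha$ such
that, in $S_\alpha$, the restriction of $\tau_t(0)$ to $C_\alpha$ is
non-zero.
\end{prop}

\begin{proof}
It is enough to prove this with $4$ replaced by some even number
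$j\ge4$. Indeed, by Lemma \ref{basic}(3) we can then lower $j$ by
multiplying by suitable tensors $y\ot y$. In types $W$, $S$, $H$ with
$k$ even, a suitable element of $U(L_\alpha)t_0$ will do. In type $H$
the number $k$ is always even, by Lemmas \ref{HK}(2) and
\ref{basic}(4).

Consider types $W$ and $S$ with $k$ odd. The tensors in
$(U_{k-3}(L)\ot1)U(L)t_0$ lie in $D_3(L)$, and their symbols have
skew-symmetric values. One of these symbols is non-zero at the origin
in some $S_\alpha$, and hence in almost all $S_\beta$ by Corollary
\ref{all}(1). Fix such a $\beta$ with $m_\beta$ large. By Lemmas
\ref{basic}(5) and \ref{GL}, $D_3(L)\cap(L_\beta\ot L_\beta)$ contains
tensors whose leading terms in $S_\beta$ are
\[
(x_1-x_1')^3(\partial_2\ot\partial_3-\partial_3\ot\partial_2)
\quad\text{and}\quad
(x_2-x_2')^3(\partial_1\ot\partial_4-\partial_4\ot\partial_1).
\]
Their product lies in $D_4(L)$ and has leading term
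\[
-9(x_1-x_1')^2(x_2-x_2')^2
(\partial_3\ot\partial_4+\partial_4\ot\partial_3).
\]
By Corollary \ref{all}(2), the symmetric part of this product is not in
$D_5(L)$. So it can be used in place of $t_0$.

In type $K$, Corollary \ref{all}(2) shows that $t_0\in D_{l-2}$ in
every $S_\alpha$. Put $A=U(S_\alpha)t_0$. By Lemma \ref{HK}(1),
$A\subseteq\widehat D_{l-1}$, and the corresponding symbols vanish
whenever two arguments are among the $\nabla_i$. Hence the terms of
degree $l-1$ in elements of $A$ have weight at least $2l-3>l$. By
\eqref{l}, the least weighted valuation in $A$ is therefore $l$, and
the components of weight $l$ do not involve $z,z'$. They are
annihilated by the $X_{x_i}$, so they are forms of degree $l$ in the
differences $x_i-x_i'$. They are also symmetric, so $l$ is even. Thus
$A\subseteq\widehat D_l$, and one of its symbols is non-zero on
$C_\alpha$. By Lemma \ref{HK}(2) we can take $j=l-2$.
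\end{proof}

\section{The algebra of functions}\label{sec:functions}

Let $\bO$ and $\bW$ be the ultraproducts of the $O_\alpha$ and the
$W_\alpha$. Then $\bO$ is a local ring and $L\subseteq\bW$. Write
$Q_\alpha$ for the symmetric square of $W_\alpha$ over $O_\alpha$. Let
$\pi$ be the natural map from $\Sym^2L$ to the ultraproduct of the
$Q_\alpha$, and put $P_\alpha=\pi(\Sym^2L_\alpha)$. This is a finite
dimensional space over $F$. By Corollary \ref{all}(2), the natural map
$\Sym^2L_\alpha\to Q_\alpha$ factors through a map
$P_\alpha\to Q_\alpha$, which we write as $w\mapsto w_\alpha$.

Let $\mathcal E_\alpha$ be the algebra of operators on $\Sym^2L$
generated (without identity) by the multiplications by elements of
$D_2(L)\cap\Sym^2L_\alpha$, and put
$\mathcal E=\bigcup\mathcal E_\alpha$. By Lemma \ref{basic}(3), an
element $\epsilon\in\mathcal E_\alpha$ acts on $P_\alpha$ and induces
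an $O_\beta$-linear operator $\epsilon_\beta$ on $Q_\beta$ for each
$\beta\ge\alpha$. By Lemma \ref{HK}(2), $\epsilon_\beta(0)$ maps
$\Sym^2V_\beta$ into $\Sym^2C_\beta$. Let $\bar\epsilon_\beta$ be its
restriction to $\Sym^2C_\beta$. By Lemma \ref{basic}(5), the rank of
$\bar\epsilon_\beta$ is bounded independently of $\beta$.

\begin{lem}\label{rankone}
(1) For almost all $\alpha$, the algebra $\mathcal E_\alpha$ induces
all of $\End(\Sym^2C_\alpha)$.

(2) There is $\epsilon\in\mathcal E$ such that $\bar\epsilon_\beta$ is
an idempotent of rank one for almost all $\beta$.
\end{lem}

\begin{proof}
(1) By Proposition \ref{seed}, the generators of $\mathcal E_\alpha$
induce a non-zero $S_\alpha^0$-invariant space of operators on
$\Sym^2C_\alpha$. This space contains $\xi^2\ot v^2$ for all admissible
pairs $(\xi,v)$. In types $H$ and $K$ this follows from Lemma
\ref{HK}(2) and the irreducibility of $\Sym^4C_\alpha^*$. In types $W$
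and $S$, Corollary \ref{all}(1) shows that some fixed generator is
non-zero at the origin for almost all $\alpha$, so Lemmas
\ref{basic}(5) and \ref{GL} apply. The products of two such operators
span $\End(\Sym^2C_\alpha)$.

(2) Let $\epsilon\in\mathcal E_\alpha$ and let $\lambda\ne0$ be an
eigenvalue of $\bar\epsilon_\alpha$. Since $P_\alpha$ maps onto
$\Sym^2V_\alpha$, the operator $\epsilon$ has a $\lambda$-eigenvector
in $P_\alpha$. So $\epsilon_\beta-\lambda$ is not invertible for almost
all $\beta$, and then $\lambda$ is an eigenvalue of
$\bar\epsilon_\beta$.

By (1), there are therefore elements $\epsilon$ such that $1$ is an
eigenvalue of almost all $\bar\epsilon_\beta$. Choose one for which the
common rank of almost all $\bar\epsilon_\beta$ is least. Suppose that
this rank is at least $2$. By (1), there are $\alpha$ and
$\gamma\in\mathcal E_\alpha$ such that
$\bar\epsilon_\alpha\bar\gamma_\alpha$ has eigenvalues $1$ and $2$.
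Then the same holds for almost all $\beta$. The element
$\epsilon\gamma(2-\epsilon\gamma)$ has eigenvalue $1$ and smaller rank,
which is a contradiction.
\end{proof}

\begin{prop}\label{ring}
After shrinking $\Gamma$, there are finite dimensional local
$L_\alpha$-invariant subalgebras $R_\alpha\subseteq\bO$, increasing
with $\alpha$, and $L_\alpha$-equivariant homomorphisms
$R_\alpha\to O_\alpha$, $r\mapsto r_\alpha$, with the following
properties. Put $R=\bigcup R_\alpha$.

(1) Each $r\in R$ is the class of the family $(r_\alpha)$. The
differentials $dr_\alpha(0)$, $r\in R_\alpha$, span $V_\alpha^*$.

(2) The only $L$-invariant ideals of $R$ are $0$ and $R$, and
$RL\subseteq\bW$ acts faithfully on $R$.

(3) There is $b_0\in\Sym^2L$ such that $R_\alpha\pi(b_0)\subseteq
P_\alpha$ and $0\ne b_0(0)\in\Sym^2C_\alpha$ for all $\alpha$.

(4) There is $f\in R$ such that $df_\alpha(0)$ is non-zero on
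$C_\alpha$ for almost all $\alpha$.
\end{prop}

\begin{proof}
Take $\epsilon$ as in Lemma \ref{rankone}(2). Shrink $\Gamma$ so that
$\epsilon\in\mathcal E_\alpha$ and the conclusions of Proposition
\ref{seed} and Lemma \ref{rankone} hold for all indices. Let $e_\beta$
be the projection of $Q_\beta$ onto the generalized $1$-eigenspace of
$\epsilon_\beta$. It is $O_\beta$-linear, and its image is free of rank
one. The operator $e=(e_\beta)$ induces the corresponding projection on
each $P_\alpha$, and $(ew)_\alpha=e_\alpha w_\alpha$. For some $\alpha$
choose $v=\pi(b_0)\in eP_\alpha$ with $v_\alpha(0)\ne0$. By Corollary
\ref{all}(1), after shrinking $\Gamma$ again, $v_\beta$ freely
generates $e_\beta Q_\beta$ for all $\beta$.

Let $R_\alpha$ be the set of $r\in\bO$ with the following property: for
every $\beta\ge\alpha$ one has $r\cdot eP_\beta\subseteq eP_\beta$, and
there is $r_\beta\in O_\beta$ with $(rw)_\beta=r_\beta w_\beta$ for all
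$w\in eP_\beta$. Taking $w=v$, we see that $r_\beta$ is unique and that
$r$ is the class of $(r_\beta)$. Clearly $R_\alpha$ is a subalgebra and
$r\mapsto r_\beta$ is a homomorphism. The map $r\mapsto rv$ embeds
$R_\alpha$ in $P_\alpha$. This gives (3) and shows that $R_\alpha$ is
finite dimensional. It is local because $\bO$ has no non-trivial
idempotents. For $y\in L_\alpha$ and $w\in eP_\beta$ we have
\[
y(r)w=e\bigl(y(rw)\bigr)-r\,e(yw),
\]
and the same formula holds in $Q_\beta$. So $y(r)\in R_\alpha$ and
$y(r)_\beta=y(r_\beta)$.

For $\gamma\in\mathcal E_\alpha$ we have $e\gamma e=r(\gamma)e$ with
$r(\gamma)\in R_\alpha$. Take $t$ as in Proposition \ref{seed}. Let
$\gamma_y$ be the multiplication by $(y\ot y'+y'\ot y)t$, where
$y,y'\in L_\alpha$. For fixed $y'$ and
$\gamma',\gamma''\in\mathcal E_\alpha$ we have
$r(\gamma'\gamma_y\gamma'')_\alpha=\phi(y)$, where
$\phi\colon W_\alpha\to O_\alpha$ is $O_\alpha$-linear. By Lemma
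\ref{rankone}(1), we can choose $y',\gamma',\gamma''$ so that $\phi(0)$
is non-zero on $C_\alpha$. If $(\xi,v')$ is admissible and $y$ has
leading term $\xi v'$, then the differential of $\phi(y)$ at the origin
is $\phi(0)(v')\,\xi$. These elements span $V_\alpha^*$, which proves
(1).

A proper invariant ideal $I$ of $R$ is nil. So the image of
$I\cap R_\alpha$ in $O_\alpha$ is invariant and vanishes at the origin.
Hence this image is zero for all $\alpha$, and $I=0$. If $Y\in RL$
annihilates $R$, then by (1) almost all its components in the
$W_\alpha$ are zero. This proves (2).

Write $b_0=\sum_iy_i\ot y_i'$. By (1), there is $f\in R$ such that
$\sum_iy_i(f)y_i'(f)$ is invertible in $R$. Then
$b_0(0)(df_\alpha(0),df_\alpha(0))\ne0$ for almost all $\alpha$, and
(4) follows from (3).
\end{proof}

\begin{prop}\label{operator}
There is a non-zero differential operator $T\colon R\to RL$ of order at
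most $2$ such that $T(R_\alpha)\subseteq L_\alpha$ for almost all
$\alpha$.
\end{prop}

\begin{proof}
The tensors $b\in\Sym^2L$ with $R_\alpha\pi(b)\subseteq P_\alpha$ for
almost all $\alpha$ form a submodule containing $b_0$. Let $\Sigma$ be
the span of their products with elements of $D_4(L)\cap\Sym^2L$. It is
a submodule of $D_2(L)$. Let $s\in\Sigma$. By Lemma \ref{basic}(3), for
almost all $\alpha$ and every $f\in R_\alpha$ there is
$s^f\in D_2(L)\cap\Sym^2L_\alpha$ whose symbol in the ultraproduct is
$f\tau_s$. For a tensor $s=\sum_iA_i\ot B_i$ put
$u_s=\sum_iA_iB_i\in U(L)$.

By the counting rule, $u_{s^f}y=f\cdot u_sy$ for $y\in L$. If
$u_sy\ne0$ for some $s\in\Sigma$ and $y\in L$, we can take
$T(f)=f\cdot u_sy$. So assume that $u_sL=0$ for all $s\in\Sigma$. Then
$u_s$ acts on $\Sym^2L$ as the multiplication by $2s$.

Let $N$ and $N_\alpha$ be the images of $\Sym^2L$ and $\Sym^2L_\alpha$
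in $\End L$ under $s\mapsto u_s$. By Lemma \ref{detect}(1), the map
$\Sym^2L_\alpha\to\Sym^2V_\alpha$ factors through $N_\alpha$. The
values of $U(L_\alpha^0)b_0$ at the origin fill $\Sym^2C_\alpha$. So,
by Proposition \ref{seed}, $\Sigma\cap\Sym^2L_\alpha$ generates a
non-zero algebra $\mathcal A$ of operators on $\Sym^2C_\alpha$. This
algebra is normalized by $S_\alpha^0$. Irreducibility gives
$\mathcal A\Sym^2C_\alpha=\Sym^2C_\alpha$, so $\mathcal A$ is not
nilpotent. Hence some linear combination $u$ of non-empty products of
the $u_s$, $s\in\Sigma$, has eigenvalue $1$ on $N$. Define $u^f$ by
replacing the first factor $u_s$ of each product by $u_{s^f}$.

The space $\Hom_F(S_\beta,W_\beta)$ is an $S_\beta$-module, and
$O_\beta$ acts on it by multiplying values. Say that a linear
transformation $h$ of this space has \emph{degree at most $-j$} if the
following holds. Whenever $\Theta(r_1,\dots,r_i;y)$, with $i\ge0$,
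$r_1,\dots,r_i\in O_\beta$ and $y\in S_\beta$, is given by a
multilinear differential operator of total order at most $n$, the
expression $h(\Theta(r_1,\dots,r_i;\cdot))(y)$ is given by one of total
order at most $n-j$.

Degrees add under composition. Taking the commutator with a function
$f$ lowers the degree by one. Indeed, apply $h$ to $r_0\Theta$, where
$r_0$ is a new argument; then $[h,f]\Theta$ is obtained by putting
$r_0=f$ in those terms where $r_0$ is differentiated. By the counting
rule, for almost all $\beta$ the operator $u_s$ has degree at most $0$
and $u_{s^f}-fu_s$ has degree at most $-1$. Therefore, for every
polynomial $g$, the operator
\[
\nu_f=g(u)u^f-fg(u)u=g(u)(u^f-fu)+[g(u),f]u
\]
has degree at most $-1$.

Embed $N$ in the ultraproduct of the spaces $\Hom_F(S_\beta,W_\beta)$.
Let $\mathcal D_n$ be the ultraproduct of their subspaces of maps given
by differential operators of order at most $n$. Then
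$N\subseteq\mathcal D_2$ and $\mathcal D_{-1}=0$. Let $N^1$ be the
generalized $1$-eigenspace of $u$ in $N$. Let $n$ be least with
$N^1\cap\mathcal D_n\ne0$, and fix a non-zero element $a$ of this
intersection.

For almost any $\alpha$, choose $g$ so that $g(u)$ acts as $u^{-1}$ on
$N^1\cap N_\alpha$ and as zero on the other generalized eigenspaces in
$N_\alpha$. If $f\in R_\alpha$ and
$a'\in N^1\cap N_\alpha\cap\mathcal D_n$, then
$g(u)u^fa'=fa'+\nu_fa'$ lies in the same space and is congruent to
$fa'$ modulo $\mathcal D_{n-1}$. Thus for each $r\in R$ there is an
element $\Psi(r)\in N^1$ congruent to $ra$ modulo $\mathcal D_{n-1}$.
It is unique by the choice of $n$. Moreover,
$\Psi(R_\alpha)\subseteq N_\alpha$ and
\[
\Psi(fr)=f\Psi(r)+\nu_f\Psi(r)\qquad(f,r\in R_\alpha).
\]
It follows that $[h\Psi,f]=([h,f]+h\nu_f)\Psi$ on $R_\alpha$. So every
threefold commutator of $\Psi$ with elements of $R_\alpha$ has the form
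$h\Psi$, with $h$ of degree at most $-3$, and hence is zero. It remains
to choose $y\in L$ with $a(y)\ne0$ and to put $T(r)=\Psi(r)(y)$.
\end{proof}

\section{Lie algebras of Cartan type}\label{sec:cartan}

By Proposition \ref{ring}, we can regard $RL$ as a subalgebra of
$\Der R$. Let $\mathcal N_n$ be the space of differential operators
$T\colon R\to RL$ of order at most $n$ such that
$T(R_\alpha)\subseteq L_\alpha$ for almost all $\alpha$. Fix the least
$n$ with $\mathcal N_n\ne0$. By Proposition \ref{operator}, $n\le2$.

The algebra $L$ acts on $\mathcal N_n$ by $(yT)(r)=[y,T(r)]-T(y(r))$.
Hence the elements $\sigma_T(f)(g)$, with $T\in\mathcal N_n$ and
$f,g\in R$, generate a non-zero invariant ideal of the local algebra
$R$. Therefore
\begin{equation}\label{unit}
\sigma_T(f)(g)\text{ is invertible for some }T\in\mathcal N_n
\text{ and }f,g\in R.
\end{equation}
A condition holds for \emph{generic} $f$ if it holds on a non-empty
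Zariski open subset of every sufficiently large finite dimensional
subspace of $R$. For example, \eqref{unit} holds for generic $f$, with
$T$ and $g$ fixed.

\begin{prop}\label{J}
If the $S_\alpha$ are of type $H$ or $K$, then $L$ satisfies
\textup{(J)}.
\end{prop}

\begin{proof}
The algebra $\bO$ inherits a Jacobi bracket. Choose $T$ as in
\eqref{unit}, and $y\in L$ such that $y(f)$ is invertible for generic
$f$. By (C4), $H(r)=\eta(y,T(r))$ defines a differential operator
$H\colon R\to\bO$ with $X_{H(r)}=[y,T(r)]\in L$. The right-hand side
has order $n+1$ and symbol $y(f)\sigma_T(f)$. Let $H$ have order $n'$
and symbol $\rho$. By Proposition \ref{ring}(4),
$\rho(f)\Lambda(f,\cdot)\ne0$ for generic $f$, so the left-hand side
has order $n'+1$. Hence $n'=n$ and
\begin{equation}\label{rho}
\rho(f)\Lambda(f,g)=y(f)\,\sigma_T(f)(g)\in R\qquad(f,g\in R).
\end{equation}
Choose $f_0,g_0$ making this element invertible. For invertible
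$a\in\bO$ we may replace the bracket by $a^{-1}\{af,ag\}$. This
replaces $\Lambda$, $X_h$ and $H$ by $a\Lambda$, $X_{ah}$ and
$a^{-1}H$. So we may assume that $\Lambda(f_0,g_0)=1$.

We show that the bracket restricts to $R$. By \eqref{rho}, $\rho(f_0)$
is an invertible element of $R$ and $\Lambda(f_0,R)\subseteq R$. For
generic $f$, the elements $\Lambda(f,f_0)$ and $\rho(f)\Lambda(f,g_0)$
are invertible in $R$. Then \eqref{rho} shows that $\rho(f)$ is an
invertible element of $R$ and that $\Lambda(f,R)\subseteq R$. Thus
$\Lambda(R,R)\subseteq R$. Every Jacobi bracket satisfies
\[
X_h\Lambda(f,g)-\Lambda(X_hf,g)-\Lambda(f,X_hg)=-E(h)\Lambda(f,g).
\]
So $X_h\in L$ implies $E(h)\in R$, and hence $\{h,R\}\subseteq R$. In
particular, the operator $E\circ H$ takes values in $R$. So does its
symbol $E(f)\rho(f)$, and therefore $E(R)\subseteq R$.

The map $h\mapsto X_h(g_0)$ now induces a first order operator on
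$\bO/R$ whose commutator with $f_0$ is the identity. It annihilates the
image of $H$ in $\bO/R$. By Lemma \ref{cancel}, $H(R)\subseteq R$. Note
that $H_{f_0}^{(n)}$ is a bijection of $R$.

Put $\widehat L=\{h\in R\mid X_h\in L\}$. This is a Lie subalgebra of
$R$ containing $H(R)$. Let $R$ act on $\Hom_F(R,R/\widehat L)$ by
multiplying the argument. Define two maps from $R$ to this module by
\[
\Phi_1(s)(r)=\{s,H(r)\}+\widehat L,\qquad
\Phi_2(s)(r)=\{s,r\}+\widehat L .
\]
The bracket has total order at most $2$, so these are differential
operators of orders at most $4$ and $2$. We have $\Phi_1H=0$, so
$\Phi_1=0$ by Lemma \ref{cancel}. This means that $\Phi_2H=0$, and the
same lemma gives $\Phi_2=0$. Thus $\{R,R\}\subseteq\widehat L$.

By (C4), every element of $L=[L,L]$ has the form $X_h$ with $h\in\bO$,
and we have seen that then $\{h,R\}\subseteq R$. So the image of
$\widehat L$ is a non-zero ideal of $L$, and it equals $L$. Since $L$
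is perfect, it is also the image of $\{R,R\}$.
\end{proof}

Assume now that the $S_\alpha$ are of type $W$ or $S$. For derivations
$Y,Z$ of $R$ put $(Y\wedge Z)(g)=Y(g)Z-Z(g)Y$. We call $Y_1,\dots,Y_j$
\emph{independent} if the matrix $(Y_i(g_{i'}))$ is invertible for some
$g_1,\dots,g_j\in R$. We write $\sigma,\sigma'$ for the symbols of
$T,T'\in\mathcal N_n$.

\begin{lem}\label{symbols}
Suppose that $n\ne0$. Then $n=1$, and the following hold.

(1) The symbols form an $L$-invariant $R$-module $\mathcal B$ of
skew-symmetric biderivations. The formula $\delta(\sigma_T)=T(1)$
defines an $L$-homomorphism $\delta\colon\mathcal B\to L$ with
$\delta(r\sigma)=r\delta(\sigma)+\sigma(r)$.

(2) If $Y=\sigma'(f)$ and $Z=\sigma(f)$, then
$Y\wedge Z\in\mathcal B$ and
\[
\delta(Y\wedge Z)=[Y,Z]+\delta(\sigma)(f)\,Y-\delta(\sigma')(f)\,Z .
\]

(3) For some $\sigma,\sigma',f$ the elements $\sigma(f),\sigma'(f)$ are
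independent. The $R$-module $\mathcal W$ generated by all $\sigma(f)$
contains four independent elements.
\end{lem}

\begin{proof}
The bidifferential operator $(r',r)\mapsto[T'(r'),T(r)]$ has total
order at most $2n+1$ and symbol
\[
b(f,g)=\sigma'(f)(g)\,\sigma(g)-\sigma(g)(f)\,\sigma'(f).
\]
Therefore, for $f\in R$, the operator
\[
B_j(r)=\sum_{i=0}^j(-1)^i\binom ji[T'(f^{j-i}),T(f^ir)]
\]
lies in $\mathcal N_{2n+1-j}$. Its symbol at $g$ is $j!$ times the
coefficient of $\lambda^j$ in $b(\lambda f,g-\lambda f)$. By the choice
of $n$, this coefficient is zero for $j\ge n+2$. For $j=2n+1$ we get
\[
\sigma'(f)(f)\,\sigma(f)+\sigma(f)(f)\,\sigma'(f)=0 .
\]
Take $T'$ as in \eqref{unit} and $f$ generic. Putting first $T=T'$ and
then letting $T$ vary, we obtain $\sigma(f)(f)=0$ identically.
Consequently
\begin{equation}\label{wedge}
b(\lambda f,g-\lambda f)
=\lambda^n\bigl(\sigma'(f)\wedge\sigma(g-\lambda f)\bigr)(g).
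\end{equation}

We next show that some pair $\sigma(f),\sigma'(f)$ is independent.
Choose $\alpha$ such that $R_\alpha$ contains the elements $f,g$ of
\eqref{unit} and the operator there maps $R_\alpha$ into $L_\alpha$.
For the moment consider only functions in $R_\alpha$ and operators
mapping $R_\alpha$ into $L_\alpha$. Then $\sigma(f)$ lies in
$R_\alpha L_\alpha$ and has a value $\bar\sigma(f)\in V_\alpha$ at the
origin. Suppose that $\bar\sigma(f)$ and $\bar\sigma'(f)$ are always
linearly dependent. Let $q\in R_\alpha$ satisfy $dq_\alpha(0)=0$. We
claim that $\bar\sigma(f)$ and the derivative of $\bar\sigma$ at $f$ in
the direction $q$ are linearly dependent.

If $n=1$, then $\bar\sigma(q)(g)=-\bar\sigma(g)(q)=0$, and the claim
holds. Let $n=2$, and write $\sigma(f,g)$ for the polarization of
$\sigma$. Polarizing the identity $\sigma(f)(f)=0$ gives
$\bar\sigma(q,q)=0$ and $\bar\sigma(g,q)(g)=0$. By \eqref{wedge} with
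$j=3$, the map $g\mapsto(\sigma(h)\wedge\sigma(h,g))(g)$ is a symbol
for each $h$. Replace $h$ by $h+\mu q$ and take the coefficient of
$\mu^2$. This gives a symbol whose value at the origin is
$\bar\sigma(h,q)(g)\,\bar\sigma(g,q)$, up to a non-zero constant. So
either $\bar\sigma(\cdot,q)=0$, or $\bar\sigma(g,q)$ and
$\bar\sigma(g)$ are dependent for generic $g$, and hence for all $g$.
This proves the claim.

Now let $\bar\sigma(f)\ne0$. Choose $v\in V_\alpha$ which annihilates
$df_\alpha(0)$ and is not a multiple of $\bar\sigma(f)$. Choose $\xi$
with $\xi(v)=0$ and $\xi(\bar\sigma(f))=1$, and $y\in L_\alpha$ with
leading term $\xi v$. The claim applies to $q=y(f)$. It shows that
$\bar\sigma_{yT}(f)$ is congruent to $-v$ modulo $F\bar\sigma(f)$,
which is a contradiction. By Proposition \ref{ring}(1), an independent
pair exists.

If $n=2$, then \eqref{wedge} with $j=4$ gives
$\sigma'(f)\wedge\sigma(f)=0$, which has just been excluded. So $n=1$.
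The vectors $\bar\sigma(f)$ span a non-zero
$\mathfrak{sl}(V_\alpha)$-submodule of $V_\alpha$, and $m_\alpha\ge4$.
This completes the proof of (3). Part (1) is clear, since
$\mathcal N_0=0$. For (2), the symbol of $B_2$ is $-2\,Y\wedge Z$ by
\eqref{wedge}. Substituting $T(r)=r\delta(\sigma)+\sigma(r)$, and
similarly for $T'$, and using $Y(f)=Z(f)=0$, we find
\[
B_2(1)=-2\bigl([Y,Z]+\delta(\sigma)(f)Y-\delta(\sigma')(f)Z\bigr).
\qedhere
\]
\end{proof}

\begin{prop}\label{WS}
If the $S_\alpha$ are of type $W$ or $S$, then $L$ satisfies
\textup{(W)} or \textup{(S)}.
\end{prop}

\begin{proof}
If $n=0$, then $\{y\in L\mid Ry\subseteq L\}$ is a non-zero ideal of
$L$, and (W) holds. Otherwise Lemma \ref{symbols} applies.

We first show that $\mathcal W\wedge\mathcal W\subseteq\mathcal B$. For
a form $\xi=\sum r_i\,df_i$ put $\xi(Y)=\sum r_iY(f_i)$ and
$\sigma(\xi)=\sum r_i\sigma(f_i)$. Polarizing Lemma \ref{symbols}(2)
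gives $\sigma'(\xi)\wedge\sigma(\xi)\in\mathcal B$. This implies the
following rule:
\begin{equation}\label{rule}
\text{if }Y\wedge Z,\ Y\wedge Z'\in\mathcal B\text{ and }\xi(Y)=1
\text{ for some }\xi,\text{ then }Z\wedge Z'\in\mathcal B .
\end{equation}
There are independent $Y_1,Y_2$ with $Y_1\wedge Y_2\in\mathcal B$. Let
$\{i,j\}=\{1,2\}$ and $\xi(Y_i)=0$. If $\xi(Y_j)$ is invertible, then
taking $\sigma'=Y_1\wedge Y_2$ gives
$Y_i\wedge\sigma(\xi)\in\mathcal B$ for all $\sigma$. By linearity in
$\xi$, the condition on $\xi(Y_j)$ can be dropped. By \eqref{rule},
$Y_1\wedge\sigma(\xi)\in\mathcal B$ for both values of $i$. Every form
is the sum of one annihilating $Y_1$ and one annihilating $Y_2$. So
$Y_1\wedge\mathcal W\subseteq\mathcal B$, and \eqref{rule} gives
$\mathcal W\wedge\mathcal W\subseteq\mathcal B$.

Choose $Z_1,\dots,Z_4\in\mathcal W$ and $f_1,\dots,f_4\in R$ with
$Z_i(f_j)=\delta_{ij}$. Put $K_i=\{Y\in\mathcal W\mid Y(f_i)=0\}$, and
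for $Y\in K_i$ put $d_i(Y)=-\delta(Z_i\wedge Y)(f_i)$. Then
$d_i(rY)=rd_i(Y)+Y(r)$. Since $(Z_i\wedge Y)(f_i)=Y$, Lemma
\ref{symbols}(2) gives
\begin{equation}\label{delta}
\delta(Y\wedge Z)=[Y,Z]+d(Y)Z-d(Z)Y
\end{equation}
for $Y,Z\in K_i$, with $d=d_i$. On a submodule containing two
independent elements, \eqref{delta} determines $d$. So $d_i$ and $d_j$
agree on $K_i\cap K_j$. Now $\mathcal W$ is the direct sum of
$RZ_1,\dots,RZ_4$ and $\bigcap_iK_i$, and any two of these summands lie
in a common $K_i$. Hence the $d_i$ extend to a linear map
$d\colon\mathcal W\to R$ which satisfies \eqref{delta} and
$d(rY)=rd(Y)+Y(r)$ on all of $\mathcal W$. By the same uniqueness and
the equivariance of $\delta$, the map $d$ is $L$-equivariant.

The space $\delta(\mathcal W\wedge\mathcal W)$ is a non-zero ideal of
$L$, so it equals $L$. It is spanned by the elements
$y=\delta(Y\wedge Z)$ with $Y,Z$ in a common $K_i$. For such an
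element, $y(f_i)=0$ and $f_iy=\delta(f_iY\wedge Z)\in L$. As
$[L,\mathcal W]\subseteq\mathcal W$, we get
\[
y=[Z_i,f_iy]-f_i[Z_i,y]\in\mathcal W .
\]
Therefore $\mathcal W=RL$. Equivariance gives
$y'(d(y''))=d([y',y''])=-y''(d(y'))$ for all $y',y''\in L$. Comparing
the cases $y'=y$ and $y'=f_iy$, we obtain $y''(f_i)\,d(y)=0$ for all
$y''\in L$. Hence $d(y)=0$, and so $d(L)=0$. Finally, the expression
$d([Y,Z])-Y(d(Z))+Z(d(Y))$ is $R$-bilinear and vanishes for
$Y,Z\in L$. So $d$ is a divergence on $RL$, and (S) follows from
\eqref{delta}.
\end{proof}

It remains to prove the converse.

\begin{prop}\label{converse}
Every Lie algebra $L$ as in Definition \ref{cartan}(2) is degenerate.
\end{prop}

\begin{proof}
Idempotents and $p$-th powers generate invariant ideals of $R$. So $R$
is local with residue field $F$, and $f^p=0$ for every $f$ in its
maximal ideal. In cases (W), (S) and (J), respectively, consider the
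maps
\[
r\mapsto rY,\qquad r\mapsto[rY,Z]+\dv(rY)Z-\dv(Z)rY,\qquad
r\mapsto X_{\{h,r\}} .
\]
They are differential operators $R\to\Der R$ of order at most $2$, and
their images span $L$. Let $n\le2$ be the least order of a non-zero
differential operator with image in $L$. As in \eqref{unit}, there are
such an operator $T$ and elements $f,g\in R$ with $\sigma_T(f)(g)$
invertible. The maximal ideal of $R$ is not invariant. So, taking $f$
generic and subtracting a constant, we may assume that $f^p=0$ and that
$y(f)$ is invertible for some $y\in L$. Then $f^{p-1}\ne0$. The element
\[
c=T(f^{p-1})=\sum_{j=0}^n\binom{p-1}{j}f^{p-1-j}\,T_f^{(j)}(1)\in L
\]
is non-zero, because $c(g)$ is $f^{p-1-n}$ times an invertible element.
Since $c\in f^{p-3}\Der R$, we have
$[c,[c,L]]\subseteq f^{2p-8}\Der R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Algebras of Cartan type are degenerate by Propositions
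\ref{bounded}(2) and \ref{converse}. Conversely, let $L$ be degenerate.
If $L$ is finite dimensional, it is of Cartan type by \cite{SW}.
Otherwise the numbers $m_\alpha$ are either almost all equal or tend to
infinity along the ultrafilter. In the first case Proposition
\ref{bounded}(1) applies. In the second case $L$ is as in Definition
\ref{cartan}(2), by Propositions \ref{ring}, \ref{J} and \ref{WS}.
\end{proof}

\end{document}
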